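\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\NA}{\mathrm{NA}}

\begin{document}

\title{Exact brightness limit for a single-photon emitter in unpatterned silicon carbide}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar layers can brighten a solid-state single-photon emitter without lithography, but the best arrangement has had to be sought numerically. We solve this problem exactly for emission into a given direction. For a Lorentzian line, we obtain in closed form the largest photon rate over all dielectric stacks with bounded index, and show that one quarter-wave cavity is optimal at every linewidth. A second sharp limit covers all passive nonmagnetic materials, including metals. For the visible emitter in 4H silicon carbide (SiC) that gives $2\times10^6$ counts per second from bulk, the on-axis limits are 32 times the bare-surface value for air/SiC stacks and 50 times for arbitrary materials. At large aperture, an oxide/SiC cavity around a thin SiC sheet raises the saturated rate at least sevenfold for any spectrum between 590 and 700~nm. This predicts more than $1.3\times10^7$ counts per second if the internal rates and the detection efficiency are unchanged. All results are theoretical.
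\end{abstract}

\maketitle

\section{Introduction}
The rate of a single-photon emitter (SPE) sets the speed of most protocols that use it. Silicon carbide (SiC) hosts several bright room-temperature SPEs~\cite{Castelletto,Lienhard,Wang}. Lienhard \textit{et al.} measured a saturated rate of about $2\times10^6$ counts per second (cps) from a photostable visible emitter in unpatterned 4H-SiC~\cite{Lienhard}, although most of its light is trapped by the high index $n=2.65$.

Planar cavities and antennas recover part of this light without lateral patterning~\cite{Benisty,Lee,Fuchs}. For V2 centers in a silver-coated SiC membrane, K\"orber \textit{et al.} measured a mean enhancement of 9 and a maximum of 15, with a simulated value of 34~\cite{Korber}. Such designs come from approximate mode counting or from optimizing a few thicknesses. General bounds on the bandwidth-averaged local density of states exist~\cite{Shim,Chao}, but they are relaxations, and those of Ref.~\cite{Chao} typically lie within an order of magnitude of the best designs. Even in one dimension, inverse design becomes trapped in local optima~\cite{Shaker}.

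Here, we find the global optimum over stacks with any number of layers of any thickness. The proof identifies a region that confines the admittance of every stack at one complex frequency. We extend the argument to dispersive and absorbing materials, and then derive a guaranteed large-aperture gain for the emitter of Ref.~\cite{Lienhard}.

\section{Theory and Results}
We consider a weakly coupled dipole parallel to the layers, the orientation found in Ref.~\cite{Lienhard}. All media are isotropic and nonmagnetic. Except in Sec.~\ref{sec:metal}, they are also lossless and nondispersive. Fields vary as $e^{-i\omega t}$ and the speed of light is 1. Every number below is an evaluation of a displayed formula.

\subsection{Level System and Count Rate}
The emitter has ground, excited, and metastable states with transition rates $\gamma_{ij}$~\cite{Lienhard}. As the pump rate $\gamma_{ge}$ grows, the excited population tends to $p_\infty=\gamma_{mg}/(\gamma_{mg}+\gamma_{em})$, which does not involve $\gamma_{eg}$. The saturated count rate is therefore
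\begin{equation}
R_{\rm INF}=\xi\gamma_r p_\infty\langle F\rangle,\qquad
\langle F\rangle=\int_0^\infty S(\omega)F(\omega)\,d\omega .
\label{eq:R}
\end{equation}
Here $\xi$ is the detection efficiency, and $\gamma_r$ and $S$ are the radiative rate and normalized photon spectrum in infinite SiC. The factor $F$ is the emission rate into the objective divided by the total radiative rate in infinite SiC.

We label a plane wave by its polarization and by $s=\nu\sin\theta$, where $\nu$ is the local index. With $q=\sqrt{\nu^2-s^2}$, a layer has admittance $y=q$ (TE) or $y=\nu^2/q$ (TM). Let $Y_1$ and $Y_2$ be the ratios of tangential magnetic to electric field looking up and down from the emitter. The standard plane-wave expansion~\cite{Novotny} gives, for numerical aperture $\NA$,
\begin{gather}
F=\frac{3}{4n}\sum_{\rm TE,TM}\int_0^{\NA^2}P\,d(s^2),\label{eq:F}\\
P=\frac{\re Y_1}{|Y_1+Y_2|^2}\le\re Z,\qquad Z=\frac1{Y_1+Y_2}.\label{eq:P}
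\end{gather}
Absorption above the emitter can only reduce $P$. We call $B=\langle P\rangle$ the brightness in the direction $s$. The integrals we need are
\begin{equation}
I(\nu)=\sum_{\rm TE,TM}\int_0^{\NA^2}\frac{d(s^2)}{y}
=2(\nu-q)+\frac{2(\nu^3-q^3)}{3\nu^2},
\end{equation}
with $q$ evaluated at $s=\NA$.

In a bulk sample $Y_2=y$, so $P\le1/(4y)$ whatever coating is on top. Hence
\begin{equation}
F_{\rm bulk}\le\frac{3I(n)}{16n}<
\begin{cases}0.0906,&\NA=1.3,\\0.0483,&\NA=0.95.\end{cases}
\label{eq:bulk}
\end{equation}
The count rate of Ref.~\cite{Lienhard} was measured at $\NA=1.3$.

\subsection{Admittance at Complex Frequency}
\label{sec:region}
We describe a line of center $\omega_0$ and relative half width $\eta$ by the Lorentz-oscillator spectrum
\begin{equation}
S_\eta(\omega)=\frac{4\eta\omega_0|\Omega|^2}{\pi|\omega^2-\Omega^2|^2},\qquad\Omega=\omega_0(1+i\eta).
\end{equation}
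Its averages reduce to one complex frequency, an idea taken from Ref.~\cite{Liang}. A passive response $W(\omega)$ is positive real: it is analytic with $\re W\ge0$ for $\im\omega>0$, and real on the imaginary axis. Such a function is a positive superposition of $-i\omega$ and of the functions $-i\omega/(\omega'^2-\omega^2)$, the latter with weight $(2/\pi)\re W(\omega')\,d\omega'$~\cite{Bernland}. Define
\[
h(W)=\re W+\eta\im W .
\]
Since $h(-i\Omega W)=(|\Omega|^2/\omega_0)\im W$, applying $h$ term by term gives
\begin{equation}
\langle\re Z\rangle=h\big(Z(\Omega)\big).
\label{eq:avg}
\end{equation}
For any $W\ne0$ we also have
\begin{equation}
h(W)\,h(1/W)=\frac{(\re W)^2-\eta^2(\im W)^2}{|W|^2}\le1 .
\label{eq:inv}
\end{equation}
When $h(Y_1)+h(Y_2)>0$, Eqs.~\ref{eq:P}, \ref{eq:avg}, and \ref{eq:inv} yield
\begin{equation}
B\le\frac1{h(Y_1)+h(Y_2)},
\label{eq:split}
\end{equation}
with both admittances evaluated at $\Omega$. The two sides of the emitter can now be optimized separately.

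Fix $s$ and the polarization. Suppose that all layers and both outer media have $a\le y\le b$, with $0<a<b$. We build a stack from the outer medium toward the emitter. In terms of the optical depth $d\tau=q\,dz$, the admittance obeys
\begin{equation}
\frac{dY}{d\tau}=f_y(Y)=-i\Omega\,\frac{y^2-Y^2}{y}.
\label{eq:ric}
\end{equation}
Within one layer, $\rho_y=(Y-y)/(Y+y)$ is multiplied by $e^{2i\Omega\tau}$. It turns counterclockwise and shrinks. A quarter-wave layer, $\omega_0\tau=\pi/2$, turns it by $\pi$ and acts as
\begin{equation}
Q_y(Y)=y\,\frac{TY+y}{Y+Ty},\qquad T=\tanh\frac{\pi\eta}{2}.
\end{equation}
Define positive numbers $m$ and $M$ by
\begin{equation}
mM=ab,\qquad M-m=(b-a)/T .
\label{eq:mM}
\end{equation}
Because $T<1$, they satisfy $m<a<b<M$. Substitution shows that $Q_a(M)=m$ and $Q_b(m)=M$.

The trajectory of $f_a$ from $M$ to $m$ has $|\rho_a|<1$ and $\im\rho_a\ge0$, so it lies in the first quadrant. Likewise, the trajectory of $f_b$ from $m$ to $M$ lies in the fourth quadrant. The arcs meet only at $m$ and $M$, where $f_a$ and $f_b$ point in the same direction. They form a continuously differentiable, counterclockwise loop. Let $K$ be the closed region it bounds, which contains $[m,M]$.

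No layer can take $Y$ out of $K$. For $c=a$ or $b$,
\begin{equation}
\im\frac{f_y}{f_c}=\frac cy\,\frac{(y^2-c^2)\im(Y^2)}{|Y^2-c^2|^2}.
\end{equation}
On the upper arc, $c=a\le y$ and $\im(Y^2)\ge0$. On the lower arc, $c=b\ge y$ and $\im(Y^2)\le0$. The expression is nonnegative in both cases, so $f_y$ never points strictly outward. By Nagumo's theorem~\cite{Nagumo}, a closed region with a continuously differentiable boundary is invariant under a smooth vector field with this property. The starting value of $Y$ lies in $[a,b]\subset K$, so every stack has $Y\in K$.

Finally, along either arc,
\begin{equation}
\frac{dh(Y)}{d\tau}=-\frac{|\Omega|^2}{\omega_0 c}\im(Y^2).
\label{eq:dh}
\end{equation}
Thus $h$ falls from $M$ to $m$ on the upper arc and rises back on the lower arc. A linear function on $K$ is smallest on the boundary, so every stack obeys
\begin{equation}
h(Y)\ge m .
\label{eq:key}
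\end{equation}

\subsection{Brightness Limit for Dielectric Stacks}
\label{sec:diel}
Eqs.~\ref{eq:split} and \ref{eq:key} give the upper bound in our main result. \emph{For every $\eta>0$, the supremum of the brightness over all finite stacks and emitter positions is}
\begin{equation}
B_*=\frac1{2m}=\frac14\left[\frac{\delta}{T}+\sqrt{\frac{\delta^2}{T^2}+\frac4{ab}}\,\right],
\quad\delta=\frac1a-\frac1b .
\label{eq:main}
\end{equation}

To approach this value, place $N$ quarter-wave pairs on each side of the emitter, beginning with admittance $a$. The emitter is then at the center of a half-wave spacer. The map $Q_a\circ Q_b$ fixes $m$ and sends the right half-plane into a compact subset of itself. By the Schwarz--Pick lemma, its iterates converge uniformly to $m$. Hence $\langle\re Z\rangle\to1/(2m)$, whatever lies behind the pairs.

It remains to direct this light upward. Fix $N$ and add a back mirror of transmittance $\mathcal T(\omega)$. The finite section above that mirror has a reflectance bounded away from 1 at all real frequencies. The downward power $\re Z-P$ is therefore at most $C_N\mathcal T(\omega)$, where $C_N$ does not depend on the back mirror.

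The average $\langle\mathcal T\rangle$ can be made arbitrarily small with the same two materials. Choose a compact interval of positive frequencies that carries almost all of $S_\eta$. Cover it by finitely many subintervals, on each of which some quarter-wave mirror is almost opaque. Two lossless mirrors separated by a spacer have the phase-averaged transmittance
\[
\frac{\mathcal T_1\mathcal T_2}{\mathcal T_1+\mathcal T_2-\mathcal T_1\mathcal T_2}\le\min(\mathcal T_1,\mathcal T_2).
\]
By the Riemann--Lebesgue lemma, a thick spacer realizes this average in the integral over each subinterval. Joining the mirrors one at a time gives the required reflector and completes the proof of Eq.~\ref{eq:main}.

The optimal cavity does not depend on $\eta$. It is therefore also optimal for any finite positive mixture of spectra $S_\eta$ with a common center, such as a narrow line on a broad pedestal.

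If the spacer is not SiC, the emitter must be carried by a thin SiC sheet. The response of a finite stack is continuous in the sheet thickness, so the supremum is unchanged. A family of thick hosts can also be solved exactly. A host layer of admittance $y$ and thickness $j$ half-waves, with integer $j\ge1$, maps $Y$ to
\[
\Phi_j(Y)=\frac yt-\frac{y^2(1-t^2)}{t\,(y+tY)},\qquad t=\tanh(j\pi\eta).
\]
Let $\Phi_0$ be the identity. Eq.~\ref{eq:inv} gives $h(\Phi_j(Y))\ge\Phi_j(h(Y))\ge\Phi_j(m)$, with equality at $Y=m$. If the faces of the host lie $j_1$ and $j_2$ half-waves from the emitter, the supremum is thus $1/[\Phi_{j_1}(m)+\Phi_{j_2}(m)]$.

Now let all indices lie in $[n_L,n_H]$, and let $\NA\le n_L/\sqrt2$. Both admittances then increase with the index, so $a=y(n_L)$ and $b=y(n_H)$. Eq.~\ref{eq:mM} implies $1/m=\delta/T+1/M$ and $M>(b-a)/T$. Integrating over the aperture gives
\begin{equation}
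\langle F\rangle\le\frac3{8n}\left[\frac{I(n_L)-I(n_H)}{T}
+\sum_{\rm TE,TM}\frac{T\,\NA^2}{\min_s(b-a)}\right].
\label{eq:ceiling}
\end{equation}

\subsection{Metals and Dispersive Materials}
\label{sec:metal}
We next allow any layers with $\varepsilon(\omega)=a^2+\chi(\omega)$, where $-i\omega\chi$ is positive real. With $a=1$, this includes all causal, passive, nonmagnetic materials with a local response. \emph{At normal incidence, the supremum over all such stacks is}
\begin{equation}
B_{**}=\frac1{2a}\coth\frac{\pi\eta}{2}.
\label{eq:univ}
\end{equation}
This value is the limit of Eq.~\ref{eq:main} as $b\to\infty$, so we need only prove the upper bound.

The admittance now obeys $dY/dz=af_a(Y)+p$, with $p=-i\Omega\chi(\Omega)$. Put $\psi=\arctan\eta$. Every term in the representation of a positive-real function has an argument of modulus at most $\pi/2-\psi$ at $\Omega$. Hence $|\arg p|\le\pi/2-\psi$.

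Replace $K$ by the closed region $K_\infty$ to the right of the following curve. The curve comes from infinity along the trajectory $Y=ia\cot\Omega\tau$ of $f_a$, with $0<\omega_0\tau\le\pi/2$, and reaches $aT$. It continues tangentially along the ray $Y=aT-i\Omega t$, with $t\ge0$.

On the ray, $h(Y)=aT$. There $h(f_a)\ge0$ by Eq.~\ref{eq:dh}, and $h(p)\ge0$ by the bound on $\arg p$. On the arc, $f_a=-i\Omega a/\sin^2\Omega\tau$ is tangent, and
\[
\im\frac p{f_a}=\frac1a\re\frac{p\sin^2\Omega\tau}{\Omega}.
\]
With $x=\omega_0\tau$, we have
\[
\arg\sin\Omega\tau=\arctan(\tanh\eta x\,\cot x)\in[0,\psi].
\]
The argument of $p\sin^2(\Omega\tau)/\Omega$ therefore lies in $[-\pi/2,\pi/2]$, and $\im(p/f_a)\ge0$. The field never points strictly outward, so $K_\infty$ is invariant.

The admittance of an outer half-space also lies in $K_\infty$, because it is the limit of the flow through a thick layer of that material. By Eq.~\ref{eq:dh}, $h\ge aT$ on the arc, and hence throughout $K_\infty$. Eq.~\ref{eq:split} now gives Eq.~\ref{eq:univ}.

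For comparison with existing antennas, consider a SiC membrane of thickness $d$ between arbitrary passive mirrors, and set $\Theta=\omega_0nd$. Let $\theta_1+\theta_2=\Theta$ be the phase distances from the emitter to the faces. Passivity gives $|\rho_n|\le e^{-2\eta\theta_j}$ on side $j$ of the emitter, so $\re Y_j\ge n\tanh\eta\theta_j$. Using the subadditivity of $\tanh$ and $h(Z)\le\sqrt{1+\eta^2}\,|Z|$, we obtain
\begin{equation}
B_{\rm mem}\le\frac{\sqrt{1+\eta^2}}{n\tanh\eta\Theta}.
\label{eq:mem}
\end{equation}
For air and SiC, Eq.~\ref{eq:main} gives $B_*>(n-1)/(\pi\eta n)$, so
\begin{equation}
\frac{B_*}{B_{\rm mem}}>\frac{(n-1)\tanh\eta\Theta}{\pi\eta\sqrt{1+\eta^2}}.
\label{eq:ratio}
\end{equation}
The membrane of Ref.~\cite{Korber} has $d=135$~nm and operates near 950~nm. For $n=2.6$ and $\eta=0.05$, Eq.~\ref{eq:ratio} gives 1.17. On axis, the optimal air/SiC cavity thus outperforms that membrane with any coating, even a lossless one.

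Table~\ref{tab} lists the limits for a line whose half-maximum points are placed at 590 and 700~nm, the emission range in Ref.~\cite{Lienhard}.

\begin{table}[ht]
\caption{On-axis brightness for $n=2.65$ and $\eta=110/1290$, for which $T=0.13315$. The last three rows are exact suprema.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Structure & $B$ & Gain\\
\colrule
Bare surface in air, $1/(n+1)^2$ & 0.075 & 1\\
Bulk with any top coating & $\le0.095$ & $\le1.26$\\
Half-wave membrane, any mirrors & $\le1.45$ & $\le19.3$\\
Indices from 1.46 to 2.65 & 1.21 & 16.1\\
Indices from 1 to 2.65 & 2.38 & 31.7\\
Any passive materials & 3.76 & 50.0
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Photoluminescence Intensity at Large Aperture}
\label{sec:cavity}
We now take the cavity of Sec.~\ref{sec:diel} with SiO$_2$ ($n_L=1.46$) and SiC ($n_H=n$), tuned on axis to 700~nm. The quarter-wave thicknesses are 120 and 66~nm. \emph{For $\NA\ge0.95$ and any spectrum between 590 and 700~nm, sufficiently many pairs and a sufficiently thin host sheet give}
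\begin{equation}
\langle F\rangle>0.64 .
\label{eq:design}
\end{equation}
The reason is that each wavelength in this band is resonant at some angle within the aperture.

Let $u=s^2\in[0,0.85]$ and $x=(700~\text{nm})/\lambda\in(1,X]$, with $X=700/590$. The layer phases are $\phi_j=\pi xq_j/(2n_j)$ for $j=L,H$. The ratio $r=y_L/y_H$ decreases with $u$ for TE and increases for TM. At $u=0.85$,
\begin{gather*}
q_L^2=1.2816,\qquad q_H^2=6.1725,\\
r_{\rm TE}=0.4557,\qquad r_{\rm TM}=0.6661,
\end{gather*}
so $0.455<r<0.667$ throughout.

The matrix $A$ that carries the tangential fields outward through one pair has unit determinant and
\begin{align*}
A_{11}&=\cos\phi_L\cos\phi_H-r\sin\phi_L\sin\phi_H,\\
A_{22}&=\cos\phi_L\cos\phi_H-r^{-1}\sin\phi_L\sin\phi_H,\\
A_{21}&=iy_H\,G\sin\phi_L\sin\phi_H,
\end{align*}
where $G=\cot\phi_L+r\cot\phi_H$. The function $G$ decreases with $x$ and is negative at $u=0$. At $u=0.85$ and $x=X$, we have $\cot\phi_L=0.1264$ and $\cot\phi_H=-0.1783$, so $G>0$. For each $x$ and each polarization, $G$ therefore has a zero in $0<u<0.85$.

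At this zero, write $\phi_L=\pi/2-\alpha$ and $\phi_H=\pi/2+\beta$. Then $\tan\alpha=r\tan\beta$ and
\[
0\le\alpha+\beta=\frac{\pi x}{2}\left(\frac{q_H}{n_H}-\frac{q_L}{n_L}\right)\le0.303 .
\]
It follows that $0\le r\beta\le\alpha\le\beta$, and hence $\alpha\le0.152$ and $\beta\le0.209$. Also $A_{22}<A_{11}<0$ and $A_{11}A_{22}=1$, so $|A_{11}|<1$. The zero is thus a mode that decays into both mirrors.

A semi-infinite mirror satisfies $Y=(A_{21}+A_{22}Y)/(A_{11}+A_{12}Y)$. To first order about the zero, its admittance is $Y=iy_LG/(1-r^2)$. Differentiating $G$ and using $G=0$ gives $\partial_uG=\Delta/2$, where
\begin{gather*}
\Delta=\frac{g_\pm(\phi_L)}{q_L^2}+\frac{r\,g_\pm(\phi_H)}{q_H^2},\\
g_\pm(\phi)=\frac{\phi\pm\sin\phi\cos\phi}{\sin^2\phi}.
\end{gather*}
The upper sign is for TE and the lower sign for TM.

With $N_1$ pairs above and $N_2$ below, both admittances converge to $Y$ uniformly in a complex neighborhood of the zero. The function $Z$ then has a simple pole that approaches the real $u$ axis, and its contribution to $\int\re Z\,du$ tends to $\pi/(2|\partial_uY|)$. Flux conservation makes $\re Y_j$ decay as the $2N_j$th power of the smaller eigenvalue of $A$. All of this light therefore leaves upward when $N_1\to\infty$ and $N_2-N_1\to\infty$. By Eq.~\ref{eq:F}, each polarization contributes
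\begin{equation}
F_\pm=\frac{3\pi}{4n}\,\frac{1-r^2}{y_L\Delta}.
\label{eq:mode}
\end{equation}
All other contributions to $F$ are nonnegative. At the red edge of the band, $F_++F_-=0.986$.

For TE, $g_+'=-2\phi\cos\phi/\sin^3\phi$, so $g_+$ grows on either side of $\pi/2$. The bounds on $\alpha$ and $\beta$ give $g_+(\phi_L)\le1.61$ and $g_+(\phi_H)\le1.65$. Therefore
\[
\frac{y_L\Delta}{1-r^2}\le\frac{1.61\,q_H^2/q_L+1.65\,q_L^2/q_H}{n_H^2-n_L^2}<1.97 .
\]
The last step uses the value at $u=0.85$. The numerator increases with $u$, because $\partial_u(q_H^2/q_L)>0.44$ and $\partial_u(q_L^2/q_H)>-0.37$.

For TM, $g_-$ is increasing, and $g_-(\phi)\le\phi$ for $\phi\le\pi/2$. Thus $g_-(\phi_L)\le\pi Xq_L/(2n_L)$ and $g_-(\phi_H)\le2.08$, which gives
\[
\frac{y_L\Delta}{1-r^2}\le\frac1{1-r^2}\left[\frac{\pi Xn_L}{2q_L^2}+\frac{2.08\,r\,n_L^2}{q_Lq_H^2}\right]<4.58 .
\]
Here every factor increases with $u$, and we again use $u=0.85$.

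Since $3\pi/(4n)>0.889$, we obtain $F_+>0.451$ and $F_->0.194$ across the band. Their sum exceeds 0.645. Fatou's lemma and continuity in the sheet thickness then give Eq.~\ref{eq:design} for a finite structure.

Comparison with Eq.~\ref{eq:bulk} shows a gain over bulk above 7.06 at $\NA=1.3$ and above 13 at $\NA=0.95$. The brighter of the two emitters whose saturation was fitted in Ref.~\cite{Lienhard} has $R_{\rm INF}=1.942\times10^6$~cps. For the same $\xi$, $\gamma_r$, $p_\infty$, and spectrum, Eq.~\ref{eq:R} predicts
\begin{equation}
R_{\rm INF}>1.37\times10^7~\text{cps}.
\end{equation}

We can also bound what further optimization could add. Take $\NA=0.95$ and the line of Table~\ref{tab}. Then $I(1.46)=1.2499$ and $I(2.65)=0.6817$, while $b-a\ge1.19$ (TE) and $b-a\ge0.915$ (TM). Eq.~\ref{eq:ceiling} gives $\langle F\rangle<0.64$ for every stack with indices between 1.46 and 2.65.

At least half of this line lies between 590 and 700~nm. Indeed, $S_\eta$ is a normalized Lorentzian multiplied by $4|\Omega|^2/|\omega+\Omega|^2$, a factor that is convex on the band and exceeds 1 at its center. Our cavity therefore has $\langle F\rangle>0.32$ for this line. No stack in this index range is twice as bright.

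\section{Discussion}
Quarter-wave cavities and their approximate enhancement factors are well known~\cite{Benisty}. Quarter-wave stacks are also known to be extremal for other objectives, namely the relative width of the first band gap~\cite{Osting} and, asymptotically, monochromatic field buildup~\cite{Spallek}. Karabash \textit{et al.} treated the Riccati equation for the admittance as a control system in order to optimize resonances, and found quarter-wave stacks among its extremals~\cite{Karabash}. Feasible regions for a layered response at one frequency are used in magnetotellurics~\cite{Weidelt}. We recall that alternating quarter-wave layers appear there as extremal models for the diffusive problem with bounded conductivity, and we regard this as a precedent for the region $K$. To our knowledge, the exact finite-bandwidth optima in Eqs.~\ref{eq:main} and \ref{eq:univ} are new.

Three limitations should be kept in mind. (1) The optima are exact for one direction, and hence for small apertures. At $\NA=0.95$ we have located the optimum only within a factor of two. We do not claim that the oxide cavity exceeds the factor of 34 simulated in Ref.~\cite{Korber}, which concerns a narrower spectral window at $\NA=0.9$.

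(2) The largest values require a host sheet much thinner than the wavelength, so the structure is unpatterned but no longer bulk. We have not bounded the number of pairs or the sheet thickness needed for Eq.~\ref{eq:design}. That result also neglects the dispersion and birefringence of SiC.

(3) The count rate is a prediction and has not been measured. Thinning may alter the emitter, since visible defects in SiC are sensitive to surface oxidation~\cite{Lohrmann}. A highly reflecting top mirror also spreads the emission laterally, so the detection optics must accept a larger spot to keep $\xi$ unchanged.

\section{Conclusion}
We determined the largest rate at which a planar dielectric stack can extract photons from a Lorentzian emitter into a given direction, together with the on-axis limit for all passive nonmagnetic materials. Both limits have closed forms and are approached by quarter-wave cavities at every linewidth. For the visible emitter in 4H-SiC, an oxide/SiC cavity gives at least seven times the saturated rate of bulk material within the stated model. This puts count rates above $10^7$~cps within reach of a structure with no lateral patterning.

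\end{document}
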